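# Extreme Komar Masses of Black Holes and Surrounding Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth, stationary, axisymmetric and asymptotically flat spacetimes in which a black hole is surrounded by matter obeying the dominant and strong energy conditions. The Komar mass $M_c$ of the hole can be any multiple of the total mass strictly between $-1$ and $1$, while its angular momentum $J_c$ stays comparable to the square of the total mass. In particular, $|J_c|/M_c^2$ is unbounded. With several nested bodies, the ratio of negative to positive Komar mass comes arbitrarily close to one. This is optimal and answers a question of Ansorg and Petroff.

---

A Kerr black hole [1] has positive mass, and its angular momentum cannot exceed the square of that mass. When matter is present, the mass of the hole must first be separated from that of its surroundings. In equilibrium this is done with Komar integrals, and the result can be very far from the Kerr value.

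We use geometric units and consider line elements

$$ds^2=e^{2\mu}(dl^2+d\theta^2)+e^{2\psi}(d\varphi-\omega\,dt)^2-e^{2\nu}dt^2, \tag{1}$$

whose coefficients depend on a radial coordinate $l$ and on $\theta\in[0,\pi]$. The Komar integrals over the horizon define $M_c$ and $J_c$. They are related to the surface gravity $\kappa$, area $A_c$ and angular velocity $\Omega_c$ by [2]

$$M_c=\frac{\kappa A_c}{4\pi}+2\Omega_cJ_c. \tag{2}$$

The mass of a body is the Komar integral over its boundary. These masses and $M_c$ add up to the total mass $M$.

For a hole inside a fluid ring, Ansorg and Petroff found numerically that $|J_c|/M_c^2$ can exceed one [3]. They then reached values above $10^4$ with $\Omega_c=0$ and suggested that there is no bound [4]. Later computations gave $M_c<0$, and raised the question of how negative the ratio to the ring mass $M_r$ can be [5]. In [6] they asked for the largest attainable value of $M^-/M^+$, where $M^+$ is the sum of the positive component masses and $-M^-$ the sum of the negative ones. They noted that under the dominant energy condition the positive mass theorem [7] gives $M^-/M^+<1$.

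Related effects are known for distorted holes that are not asymptotically flat [8], for dyonic holes with a dilaton [9], and in five dimensions [10]. The spin remains bounded in terms of the area, $8\pi|J_c|\le A_c$ [11].

We call a stress tensor *admissible* if it obeys the dominant energy condition and its two pressures in the $(l,\theta)$ plane have a non-negative sum. The strong energy condition follows: in the rest frame $\rho+p_\varphi\ge0$, and tensors without a rest frame are limits of tensors with one. We call a spacetime admissible if it is smooth, has the form (1), has an admissible stress tensor, and is exactly Kerr both near a non-degenerate horizon and outside a bounded region.

**Theorem 1.** *For every $\chi\in(-1,1)$ there are admissible spacetimes with $M_c=\chi M$ and with $J_c/M^2$ arbitrarily close to $(1+\chi^2)/2$. There are also admissible spacetimes with $\Omega_c=0$, $M_c>0$ and arbitrarily large $J_c/M_c^2$.*

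**Theorem 2.** *For every $N\ge1$ there are admissible spacetimes with $N$ nested bodies, separated by vacuum, in which $M_c$ is arbitrarily close to $(-1)^NM$ and the mass of the $i$-th body is arbitrarily close to $2(-1)^{N-i}M$. Thus $M^-/M^+$ approaches $N/(N+1)$, and its supremum under the dominant energy condition is exactly $1$.*

The dragging of a nearly degenerate, counter-rotating hole is the mechanism identified in [5,6]. We realize it inside the long throat of the extreme Kerr–Newman family [12], reversing the spin slowly at almost constant area. This resembles the collars that Mantoulidis and Schoen use for initial data [13]. The pieces are joined by thin shells [14], which are then smoothed in the spirit of [15].

We begin with two tools. Let $\tau_{ab}$ be $8\pi e^{2\mu}$ times the stress tensor in the orthonormal frame of the zero angular momentum observers, and write

$$\tau_{ll}=-P,\quad \tau_{00}=P+\delta,\quad \tau_{\theta\theta}=P+w,\quad \tau_{\varphi\varphi}=P+w+d,\quad \tau_{0\varphi}=j,\quad \tau_{l\theta}=\sigma .$$

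The other components vanish. We say that $\tau$ is *strictly dominant* if $\tau(v,v')>0$ for all non-zero future causal vectors $v,v'$. This condition is open and convex.

**Lemma 1.** *Let $w\ge0$ and $w+d<\delta$. Suppose that some $E$ with $0\le E<\delta-w$ and $E+2P+w\ge0$ satisfies*

$$E(E+2P+w)\ge\sigma^2, \tag{3a}$$

$$(\delta-w-E)(2P+2w+d+E)>j^2. \tag{3b}$$

*Then $\tau$ is strictly dominant and admissible.*

*Proof.* By (3a), $X=P+w+E$ is at least as large as both principal pressures in the $(l,\theta)$ plane. Their sum is $w\ge0$, so $X$ also bounds their absolute values. The roots of $(\tau_{00}-Z)(\tau_{\varphi\varphi}+Z)=j^2$ are the rest-frame values $\rho$ and $-p_\varphi$. By (3b) they are real, and $\rho>X>-p_\varphi$. Finally, $\rho-p_\varphi=\delta-w-d>0$. ∎

If $w=d=0$ and $P>0$, we may take equality in (3a). The left side of (3b) is then at least $2\delta P-\sigma^2$, so it suffices that

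$$2\delta P>j^2+\sigma^2. \tag{4}$$

**Lemma 2.** *Let $g_\pm$ be smooth metrics of the form (1), with admissible stress on both sides of $l=0$, that agree at $l=0$. Let $S$ be the surface stress of the metric that equals $g_-$ for $l<0$ and $g_+$ for $l>0$. If $S$ is strictly dominant and $S_{ll}+S_{\theta\theta}>0$, the junction can be smoothed within an arbitrarily thin layer so that the stress remains admissible.*

*Proof.* Write $g_+-g_-=l\gamma$. Choose a smooth $f$ that vanishes for $l\le-1$, with $f''$ even, of integral one, positive exactly on $(-1,1)$, and non-decreasing on $[-1,0]$. Then $f(l)-l=f(-l)$, and $0\le f\le f'\le f''$ on $[-1,0]$.

Set $g=g_-+\iota f(l/\iota)\gamma$, which again has the form (1). The Einstein tensor is linear in second derivatives. Hence, for $-\iota\le l\le0$, the frame components of the stress of $g$ are those of $g_-$ plus

$$f''(l/\iota)\,\big[\iota^{-1}S+O(1)\big].$$

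For small $\iota$ the bracket is admissible, and sums of admissible tensors are admissible. For $0\le l\le\iota$, compare with $g_+$ in the same way. ∎

We now specify the metrics. Put $s=\sin\theta$ and $c=\cos\theta$, and let a prime denote $d/dl$. Given functions $R>0$, $F>0$, $k$ and $\beta$ of $l$, with $|\beta|\le\pi/4$ and $|\beta'|<1$, define

$$ds^2=R^2\Big[D\Big(dl^2+d\theta^2-\frac{n^2}{\Lambda}dt^2\Big)+\frac{\Lambda s^2}{D}(d\varphi-\omega\,dt)^2\Big], \tag{5}$$

where

$$D=1-s^2\sin^2\beta,\qquad \Lambda=1-s^2\beta'^2,\qquad n=F/R^2,$$

$$\omega=\omega_0+n\beta'D/\Lambda,\qquad \omega_0'=-n(\sin2\beta-k).$$

This metric is regular on the axis. We write $y=R'/R$ and $H=F'/F$.

The Kerr–Newman metric, with $\Delta=r^2-2mr+a^2+Q^2$, is the case

$$dl=dr/\sqrt\Delta,\quad R^2=r^2+a^2,\quad \tan\beta=a/r,\quad F=\sqrt\Delta,\quad \omega_0=a/R^2,\quad k=0.$$

With $b=\sqrt\Delta/R$, it satisfies $F''=F$ and

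$$\begin{gathered} y=b\cos\beta,\qquad \beta'=-b\sin\beta,\qquad \beta''=(H-2y)\beta',\\ m=R(\cos\beta-Hb),\qquad Q^2=R^2(\cos2\beta-2Hb\cos\beta+b^2). \end{gathered}\tag{6}$$

Conversely, values of $R,\beta,b,H$ at one $l$ determine such a metric, provided that $Q^2\ge0$.

Multiplying $F$ and $\omega_0$ by a constant, or adding a constant to $\omega_0$, is a linear change of $t$ and $\varphi$. Two metrics (5) can therefore be joined continuously wherever $R$, $\beta$ and $\beta'$ agree. We always normalize $t$ and $\varphi$ in the outermost region.

To find the stress, put $W=e^{\nu+\psi}$ and $\Xi=e^{2\psi-2\nu}$, and let $\nabla$ be the flat gradient in $(l,\theta)$. Einstein's equations for (1) are

$$\begin{aligned}
w&=\nabla^2W/W,\\
\tau_{00}&=-\nabla^2(\mu+\psi)-|\nabla\psi|^2-\tfrac14\Xi|\nabla\omega|^2,\\
\tau_{00}+\tau_{\varphi\varphi}-w&=-2\nabla\!\cdot\!(W\nabla\psi)/W-\Xi|\nabla\omega|^2,\\
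j&=\tfrac12e^{-2\psi}\nabla\!\cdot\!(e^{3\psi-\nu}\nabla\omega),\\
\tau_{ll}&=(W_{\theta\theta}+\mu_lW_l-\mu_\theta W_\theta)/W+\nu_l\psi_l-\nu_\theta\psi_\theta+\tfrac14\Xi(\omega_l^2-\omega_\theta^2),\\
\sigma&=(\mu_lW_\theta+\mu_\theta W_l-W_{l\theta})/W+\nu_l\psi_\theta+\nu_\theta\psi_l+\tfrac12\Xi\,\omega_l\omega_\theta .
\end{aligned}$$

For (5) we have $W=Fs$, so that exactly

$$w=H'+H^2-1. \tag{7}$$

Suppose that $\beta',\beta'',\beta''',y,y',k,k',w$ and $H-1$ are all $O(\varepsilon)$. With $\xi=\frac12\ln D$, we have to first order

$$\mu=\ln R+\xi,\qquad \nu=\ln(Rn)+\xi,\qquad \psi=\ln(Rs)-\xi,$$

$$\omega_l=-n\big[\sin2\beta-k-(\beta'+\beta'')D\big],\qquad \omega_\theta=-2n\beta'sc\sin^2\beta .$$

Substitution gives, up to $O(\varepsilon^2)$,

$$\begin{aligned}
P&=\frac{\cos2\beta+\frac12s^2(\beta'+\beta'')\sin2\beta}{D}-2y+\frac d2,\\
\delta&=2(y-y'),\qquad d=\frac{ks^2\sin2\beta}{D^2},\\
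j&=s\Big[\frac{\beta'''+\beta''}{2}-\beta'+\frac{k'-4\sin\beta\,(y\cos\beta+\beta'\sin\beta)}{2D}\Big],\\
\sigma&=-\frac{2sc\sin\beta}{D}\,(y\sin\beta+\beta'\cos\beta).
\end{aligned}\tag{8}$$

The components do not depend on the values of $R,F,\omega_0$. They are smooth functions of $\beta$, of $\theta\in[0,\pi]$ and of the small quantities, so the errors are uniform up to the axis. As a check, inserting (6) gives $\delta=\sigma=0$ and $P=Q^2/(R^2D)$ to this order.

If $y,H,\beta'',k$ have jumps of order $\varepsilon$, denoted by brackets, the surface stress is

$$\delta=-2[y],\quad w=[H],\quad j=\tfrac12s\big([\beta'']+[k]/D\big),\quad P=d=\sigma=0, \tag{9}$$

again up to $O(\varepsilon^2)$. By Lemma 1 with $E=0$, such a shell can be smoothed for small $\varepsilon$ if its leading terms satisfy

$$w>0,\qquad 2w(\delta-w)>j^2. \tag{10}$$

Near the extreme Kerr value $\beta=\pi/4$ we put $\beta=\pi/4-q$ and use the abbreviations

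$$U=\frac{2}{1+c^2},\qquad u=U-1\in[0,1],\qquad h=uU.$$

They satisfy $s^2U=2u$ and $c^2U=1-u$. For $q=O(\varepsilon)$, (8) becomes linear:

$$\begin{gathered}
P=2Uq-2y-u(q'+q'')+hk,\qquad \delta=2(y-y'),\qquad d=2hk,\\
j=s\big[q'-\tfrac12(q''+q''')+U(q'-y+\tfrac12k')\big],\qquad \sigma=scU(q'-y).
\end{gathered}\tag{11}$$

Suppose that functions $(q,y,k,w)$ with $w\ge0$ make (11) strictly dominant on a compact interval. Then $\varepsilon(q,y,k,w)$ gives an admissible stress there for small $\varepsilon$, by openness and because (7) is exact. The same holds near $\beta=-\pi/4$ after the reflection $\varphi\to-\varphi$, which reverses the signs of $\beta$ and $k$.

A body is built from three parts: an inner edge, a long passage and an outer edge. Throughout, $\eta>0$ is small and fixed, and $\varepsilon$ is then taken sufficiently small.

For the inner edge, cut a Kerr metric with $a>0$ at a place $l=0$ where $\beta'=-\varepsilon$ and $1\le H\le1+O(\varepsilon)$. By (6) with $Q=0$, we have there

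$$\beta=\beta_0=\pi/4-\varepsilon+O(\varepsilon^2),\qquad y=\varepsilon+O(\varepsilon^2),\qquad \beta''=-\varepsilon+O(\varepsilon^2).$$

For $l>0$ take

$$\beta=\beta_0-\varepsilon l,\qquad y=\tfrac35\varepsilon,\qquad k=w=0,$$

and let $H$ jump by $\frac25\varepsilon$. In units of $\varepsilon$, the shell has $\delta=\frac45$, $w=\frac25$ and $j=s/2$. Condition (10) holds because $\frac8{25}>\frac14$.

In the same units, (11) with $q=1+l$ gives $P\ge\frac45+u$ and $\delta=\frac65$. Hence

$$2\delta P\ge1.92+2.4u>s^2+2.24u=j^2+\sigma^2 .$$

By (4), the stress is admissible on any fixed interval of $l\ge0$ once $\varepsilon$ is small.

In the passage we keep $\beta'=-\varepsilon$ and $k=w=0$, and set $y=\varepsilon Y(\beta)$. The smooth function $Y$ has the values

- $\frac35$ for $\beta\ge\pi/4-\eta$,
- $\eta$ for $|\beta|\le\pi/4-2\eta$,
- $Y_-$ for $\beta\le-\pi/4+\eta$,

and is monotone in the two remaining intervals. Here $Y_-$ is an absolute constant fixed below. Equation (8) gives

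$$\delta=2\varepsilon Y+O(\varepsilon^2),\qquad P\ge\cos2\beta-C\varepsilon,\qquad j^2+\sigma^2\le C\varepsilon^2,$$

with $C$ independent of $\eta$ once $\varepsilon$ is small. Thus (4) holds with a margin of order $\varepsilon^2$ wherever $\cos2\beta\ge C'\varepsilon$, for a suitable absolute constant $C'$. The remainder $d=O(\varepsilon^2)$ changes (3b) only by $O(\varepsilon^3)$, so the stress is admissible there.

The complement of this region consists of intervals of bounded length at the two edges. The total growth of $\ln R$ along the passage is $\int Y\,|d\beta|=O(\eta)$.

The outer edge must bring $q$ to zero. Consider first modes, in which $(q,y,k,w)$ is proportional to $e^{-\lambda l}$. Normalize their amplitudes by $y=2/(1+\lambda)$, so that $\delta=4$, and write $q=\vartheta y$. With $z=2(1+\vartheta\lambda)/(1+\lambda)$, (11) gives

$$P=-\frac{4(1-\vartheta)}{1+\lambda}+2\vartheta(2-\lambda)u+kh,\qquad \sigma^2=2u(1-u)z^2,$$

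$$|j|=s\big[\vartheta\lambda(2-\lambda)+U(z+\tfrac12\lambda k)\big].$$

Table I lists three choices, with bounds valid on the stated ranges of $\lambda$. The bound on $P$ in the second row need only be checked at the two ends of the range, since $P$ is concave in $\lambda$ there.

**Table I.** Strictly dominant modes.

| $\lambda$ | $\vartheta$ | $k$ | $w$ | $P\ge$ | $\lvert j\rvert/s\le$ | $z\le$ | $E$ |
|---|---|---|---|---|---|---|---|
| $[0,1.2]$ | $1$ | $0.8$ | $0.4$ | $1.6u+0.8h$ | $1+2.48U$ | $2$ | $1.2(1-u)$ |
| $[1.2,1.4]$ | $\frac12$ | $0.7$ | $0.6$ | $-0.91+0.67u+0.7h$ | $0.48+1.91U$ | $1.46$ | $1.7(1-u)$ |
| $1.4$ | $0$ | $0.5$ | $1$ | $-1.67+0.5h$ | $1.19U$ | $0.84$ | $2.37-0.5h$ |

Both inequalities (3) improve as $P$ increases, so we may insert these bounds. We use $s^2=2u/U$, $1/U\le1-u/2$, $u^3\ge u^2-u/4$ and $h^2\le4u^2$. The left sides minus the right sides are then at least the following:

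| Row | (3a) | (3b) |
|---|---|---|
| 1 | $(1-u)(1.92-3.68u+1.92u^2)$ | $4.8-10.31u+6.45u^2$ |
| 2 | $(1-u)(0.81-2.5u+2.38u^2)$ | $1.83-6.64u+6.6u^2$ |
| 3 | $0.07-0.25u+1.58u^2$ | $0.64-1.373h+0.75h^2$ |

All six quadratics have negative discriminant. The other hypotheses of Lemma 1 follow at once from Table I, with $d=2kh\le4k$. Hence every $\lambda\in[0,1.4]$ has a strictly dominant mode with $w\ge0$.

At $\lambda=0$ the amplitudes $(q,y,k,w)=(4,2,0,0)$ also qualify, by (4), since $2\delta P\ge32$ and $j^2+\sigma^2\le16$.

For each $\lambda$ the qualifying amplitudes form a convex set, and they continue to qualify for nearby $\lambda$. A partition of unity therefore gives smooth qualifying amplitudes $\mathbf p(\lambda)$. We choose them to equal $(4,2,0,0)$ at $\lambda=0$ and the third row of Table I at $\lambda=1.4$. Let $\lambda(l)$ increase smoothly from $0$ to $1.4$, being constant outside a compact interval, and put

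$$(q,y,k,w)=\mathbf p(\lambda(l))\exp\Big(-\int_{-\infty}^l\lambda\Big).$$

If $\lambda$ varies slowly enough, the terms containing its derivatives are small relative to the exponential factor, and (11) stays strictly dominant.

On the inner side these functions equal $(4,2,0,0)$. There we add $\alpha f(l_0-l)$ to $q$, with $f$ as in Lemma 2, $l_0$ sufficiently negative and $\alpha>0$ small. Apart from terms of order $\alpha$, this only increases $P$, so (4) persists. After division by $\alpha$, we have $q'=-1$, $y=2/\alpha$ and $k=w=0$ for all sufficiently negative $l$. We set $Y_-=2/\alpha$. Multiplied by $\varepsilon$, reflected and translated in $l$, this profile continues the passage near $\beta=-\pi/4$.

We end the profile at a point where it is already a pure mode of the third row, so that $q\equiv0$ nearby. In units of that mode's amplitude, we let $H$ jump by $\frac12$. Outside we attach the Kerr metric with $b=\varepsilon^2$ and this value of $H$.

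By (6), the attached metric has $\beta=-\pi/4+O(\varepsilon^2)$ and $\beta',\beta'',y=O(\varepsilon^2)$. We match $\beta$ and $\beta'$ exactly by an $O(\varepsilon^2)$ change of $\beta$ on the last unit interval, which affects neither $H$ nor admissibility. The shell has $\delta=\frac53$, $w=\frac12$ and $|j|=sU/4\le\frac12$. Condition (10) holds because $\frac76>\frac14$.

In all three parts $0\le w\le O(\varepsilon)$, and the jumps of $H$ are positive and $O(\varepsilon)$. Equation (7) then gives $1\le H\le1+O(\varepsilon)$, as was assumed. We have thus built an admissible body with Kerr vacuum on both sides, across which the spin is reversed and $R$ grows by a factor $1+O(\eta)$.

*Proof of Theorem 2.* Start from the Kerr black hole with $m=1$ and $a=\sqrt{1-\varepsilon^4}$. Cut it where $|\beta'|$ first reaches $\varepsilon$. There $r=1+O(\varepsilon)$ and $H=1+O(\varepsilon^2)$. Attach a body.

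In the Kerr region outside this body, $b$ grows from $\varepsilon^2$ while $H$ does not increase. Follow this region until $|\beta'|=\varepsilon$, which changes $\ln R$ by $O(\varepsilon)$, and attach the mirror image of the construction. Repeat until there are $N$ bodies. The last Kerr region extends to infinity.

Number the vacuum regions $i=0,\dots,N$ from the inside. Since $R^2=2+O(N\eta)$ throughout the throat, (6) shows that their parameters satisfy

$$m_i=1+O(N\eta),\qquad J_i=m_ia_i=(-1)^i+O(N\eta).$$

At the last junction $F=\varepsilon^2R$. Since $F'\ge F$ all the way from the horizon, we have $F=O(\varepsilon^2)$ and $\int n\,dl=O(\varepsilon^2)$ inside that junction. Hence $\omega_0$ is constant there up to $O(\varepsilon^2)$, and equals its exterior value $(-1)^N/2+O(N\eta)$.

In region $i$ we have $F=\ell_i\sqrt\Delta$ and $\omega_0=\ell_ia_i/R^2+\varpi_i$, with constants $\ell_i,\varpi_i$. The Komar integral is linear in the Killing field. The mass enclosed by a sphere in that region is therefore

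$$M_i=\ell_im_i+2\varpi_iJ_i=2\omega_0J_i+\ell_im_i\cos2\beta. \tag{12}$$

For $i<N$, evaluate this at the outer cut, where $\ell_i$ and $\cos2\beta$ are both $O(\varepsilon)$. For $i=N$, use $M_N=m_N$. In all cases

$$M_i=(-1)^{N-i}+O(N\eta).$$

Now $M_c=M_0$, $M=M_N$, and the $i$-th body has mass $M_i-M_{i-1}$. Lemma 2 removes the shells without changing these numbers.

As $\eta\to0$, we obtain $M^+-M^-\to1$ and $M^++M^-\to2N+1$. Thus $M^-/M^+\to N/(N+1)$. The upper bound $M^-/M^+<1$ is the positivity of $M$ [6,7]. ∎

*Proof of Theorem 1.* Choose $\beta_*<\pi/4$ with $\tan\beta_*>|\chi|$, and take $2\eta<\pi/4-\beta_*$. Use the same hole, inner edge and passage, but stop at $\beta=\beta_1\in[-\beta_*,\beta_*]$.

On the last unit interval, change $\beta$ by $O(\varepsilon)$, continuously in $\beta_1$, so that it ends with $\beta=\beta_1$, $\beta'=-\varepsilon^2\sin\beta_1$ and $\beta''=0$. We keep $y=\eta\varepsilon$. The estimate for the passage still applies, since $\cos2\beta$ is bounded away from zero there.

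Let $H$ jump by $\eta\varepsilon$, and attach the Kerr–Newman metric with $b=\varepsilon^2$. By (6) it has $Q^2>0$, and its Maxwell stress is admissible. To leading order the shell has $\delta=2\eta\varepsilon$, $w=\eta\varepsilon$ and $j=0$, so (10) holds. Arguing as for (12), we find

$$J_c=1+O(\eta),\qquad \Omega_c=\frac{\sin\beta_1}{\sqrt2}+O(\eta),$$

$$M_c=\sqrt2\sin\beta_1+O(\eta),\qquad M=\sqrt2\cos\beta_1+O(\eta). \tag{13}$$

It remains to remove the exterior charge, which we do at a large radius $L$. Introduce $x\propto e^l$ by

$$r=Lx+m+\frac{m^2-a^2-Q^2}{4Lx},$$

and measure lengths and times in units of $L$. On $1\le x\le2$ the Kerr–Newman metric is

$$g_K+(Q/L)^2\gamma+O(L^{-3}),$$

where the remainder is controlled together with its derivatives. Here $g_K$ is the Kerr metric with parameters $m,a$, which is flat up to $O(L^{-1})$. The perturbation has the form

$$\gamma=-2\Phi\,dt^2+2\Psi\,(dx^2+x^2d\theta^2+x^2s^2d\varphi^2),$$

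$$\Psi_x=-\mathfrak m/x^2,\qquad (\Phi+\Psi)_x=-\zeta/x^3,$$

with $\mathfrak m=-1/(2x)$ and $\zeta=\frac12$.

The Kerr metric of mass $m+9Q^2/L$ has the same expansion with $\mathfrak m=9$ and $\zeta=0$. Additive constants in its $\Phi$ and $\Psi$ can be produced by rescaling time and the metric. We use this Kerr metric for $x\ge2$.

For $1<x<2$ take $\mathfrak m=4x$ and $\zeta=(5-2x)/8$. Choose the constants so that $\Phi$ and $\Psi$ are continuous, and interpolate the two $O(L^{-3})$ remainders linearly in $x$. The resulting metric is continuous and has the form (1).

Up to $O(L^{-3})$, its Einstein tensor is $(Q/L)^2$ times that of $\gamma$ linearized about flat space. The density, radial pressure and tangential pressure of the latter are

$$\frac{2\mathfrak m_x}{x^2},\qquad -\frac{2\zeta}{x^4},\qquad \frac{2\zeta}{x^4}-\frac{\zeta_x}{x^3}.$$

The density is at least $2$, the pressures are at most $1$ in absolute value, and their sum is positive. The shells at $x=1$ and $x=2$ have surface density and pressure $(9,\frac18)$ and $(\frac12,\frac1{64})$. So for large $L$ the layer is admissible and both shells satisfy Lemma 2. After renormalizing $t$, the quantities in (13) change by $O(L^{-1})$.

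All estimates are uniform in $\beta_1$, and the quantities in (13) depend continuously on it. For small $\eta$, the intermediate value theorem gives a $\beta_1$ with $M_c/M=\chi$. For this value $\tan\beta_1=\chi+O(\eta)$, and hence $J_c/M^2=(1+\chi^2)/2+O(\eta)$.

It also gives a $\beta_1$ with $\Omega_c=0$. By (2), we then have $M_c=\kappa A_c/4\pi=\ell_0\varepsilon^2$. This is positive and $O(\varepsilon^3)$, while $J_c\to1$. In either case we choose $\beta_1$ first and smooth the shells afterwards. ∎

The extreme values found here require no distortion of the horizon, which has an exact Kerr neighbourhood. They arise from the way the matter relates the Killing fields near the hole to those at infinity.

The matter is anisotropic and is specified through its stress tensor. The corresponding statements for uniformly rotating fluid rings therefore remain numerical, and we have not studied stability.

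Theorem 2 is sharp when any number of bodies is allowed. For a single body, Theorem 1 realizes every ratio $M_c/M_r>-\frac12$, but we have not proved that smaller values are impossible. That would follow from (2), the area bound of [11] and the inequality

$$(\kappa^2+\Omega_c^2)A_c^2\le16\pi^2M^2 .$$

Every Kerr black hole saturates this inequality, and we leave it as a conjecture for admissible spacetimes.

---

[1] R. P. Kerr, Phys. Rev. Lett. **11**, 237 (1963).

[2] J. M. Bardeen, in *Black Holes*, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, New York, 1973), p. 241.

[3] M. Ansorg and D. Petroff, Phys. Rev. D **72**, 024019 (2005).

[4] D. Petroff and M. Ansorg, *The Extreme Distortion of Black Holes due to Matter*, arXiv:gr-qc/0511102.

[5] M. Ansorg and D. Petroff, Class. Quantum Grav. **23**, L81 (2006).

[6] M. Ansorg and D. Petroff, *Negative Komar Masses in Regular Stationary Spacetimes*, arXiv:0708.3899.

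[7] G. W. Gibbons, S. W. Hawking, G. T. Horowitz and M. J. Perry, Commun. Math. Phys. **88**, 295 (1983).

[8] S. Abdolrahimi, J. Kunz and P. Nedkova, arXiv:1412.5416, and references therein.

[9] B. Kleihaus, J. Kunz and F. Navarro-Lérida, arXiv:gr-qc/0309082.

[10] H. Elvang and P. Figueras, *Black Saturn*, arXiv:hep-th/0701035.

[11] J. Hennig, M. Ansorg and C. Cederbaum, Class. Quantum Grav. **25**, 162002 (2008).

[12] J. M. Bardeen and G. T. Horowitz, Phys. Rev. D **60**, 104030 (1999).

[13] C. Mantoulidis and R. Schoen, Class. Quantum Grav. **32**, 205002 (2015).

[14] W. Israel, Nuovo Cimento B **44**, 1 (1966).

[15] P. Miao, Adv. Theor. Math. Phys. **6**, 1163 (2002).
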